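# The moment theorem from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that every real positive semidefinite Hankel matrix is the moment matrix of a measure on ℝ. We choose a sample greedily so that it obeys the law of large numbers, sort it, and apply Fatou's lemma. No extension, separation, representation or spectral theorem is used, and there are no tail estimates. The same argument proves the Riesz–Haviland theorem for every closed subset of ℝᵈ, and hence solves the existence problem on ℂ.

## 1. The theorem

The moment existence theorem is the first main result announced in the memoir of Jorgensen, Kornelson and Shuman [JKS, Theorems 2.2, 2.4 and 2.10]. On the line it reads as follows.

**Theorem 1** (Hamburger [Ham]). *Let $(m_k)_{k\ge0}$ be real. There is a positive Borel measure $\mu$ on $\mathbb R$ with $\int x^k\,d\mu=m_k$ for all $k$ if and only if the matrix $(m_{j+k})_{j,k\ge0}$ is positive semidefinite.*

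The memoir also asserts that positivity on squares suffices on ℝᵈ for $d\ge2$, and on ℂ, where the condition is called PDℂ. **These two assertions are false** [BCJ, S1], and Section 5 gives a counterexample. The correct statement in all dimensions is the following.

**Theorem 2** (M. Riesz [R], Haviland [Hav]). *Let $K\subseteq\mathbb R^d$ be closed and let $L:\mathbb R[x_1,\dots,x_d]\to\mathbb R$ be linear. There is a positive Borel measure $\mu$ on $K$ with $L(p)=\int p\,d\mu$ for all $p$ if and only if*
$$L(p)\ge0\quad\text{whenever } p\ge0 \text{ on } K. \tag{P}$$

All these integrals converge absolutely. We prove both theorems in full, with no assumption of compact support, growth, determinacy or nonsingularity.

## 2. Earlier proofs, and what is new

There are four standard routes.

1. **Quadrature** [Ham; A, Chapters 1–2]. Construct orthogonal polynomials, show that their zeros are real (or diagonalize a Jacobi matrix), and obtain exact quadratures with positive weights. Singular Hankel matrices need extra care. Finish with Helly's theorem and a tail estimate. This gives Theorem 1 only.
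2. **Operators** [Si, §1]. Complete the polynomials to a Hilbert space. Apply von Neumann's theorem on self-adjoint extensions, then the spectral theorem for unbounded operators. This is brief because it quotes two substantial theorems. It also gives Theorem 1 only.
3. **Extension** [R, Hav]. In the modern version, extend $L$ by the Hahn–Banach theorem, apply the Riesz representation theorem, and control the tails by a cutoff argument. This is the usual proof of Theorem 2; see [S2, Lecture 1].
4. **Convexity** (compare [KS]). Use the separation theorem to approximate each truncated moment vector by that of an atomic measure. Finish with weak compactness of measures and uniform integrability. This route is the closest to ours.

The memoir proposes a fifth route. It passes from a centred Gaussian measure with covariance $(m_{j+k})$ to the set of sequences $(1,x,x^2,\dots)$. That set is null for the Gaussian measure, so the proofs to improve on are the four above.

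**What is new is the proof.** It makes two simplifications.

- The quadrature, spectral, extension or separation step is replaced by expanding one sum of squares. The variance computation behind the law of large numbers needs only (P), so it can be carried out before any measure is known to exist.
- The limit is taken among functions on $(0,1)$, so $\mu$ is simply an image of Lebesgue measure. Fatou's inequality for $(p+t)^2$ then forces equality of all moments. This replaces weak convergence and the tail estimate.

The only prerequisites are elementary calculus and the Lebesgue integral on $(0,1)$, up to Fatou's lemma. One argument covers singular matrices, all dimensions and all closed supports. These are the senses in which I claim the proof is simpler.

The individual devices have precedents. Step 1 below is folklore. Step 3 is Helly's diagonal argument, applied to quantile functions. The greedy use of the variance identity in Step 2 is of the kind found in Blackwell's approachability theorem [B], the Maurey–Jones lemma [P, J] and herding [W, BLO]. In the last two, the vectors are bounded and the target is assumed to lie in their closed convex hull. Here neither is assumed. I know of no earlier proof of Theorem 1 or 2 by this route.

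## 3. Proof of Theorem 1

Define a linear functional on $\mathbb R[x]$ by $L(x^k)=m_k$. Positive semidefiniteness says exactly that $L(p^2)\ge0$ for all $p$, which is clearly necessary. Assume it.

If $L(1)=0$, then $0\le L((p+t)^2)=L(p^2)+2tL(p)$ for all real $t$. Hence $L=0$, and we take $\mu=0$. Otherwise rescale so that $L(1)=1$. We write $K=\mathbb R$, so that Steps 2 and 4 can be reused word for word.

**Step 1. Condition (P) holds.** A nonconstant polynomial $p\ge0$ attains its minimum at some $a$. Then
$$p=p(a)+(x-a)^2q,$$
where $q\ge0$ is a polynomial of lower degree. By induction $p$ is a sum of squares, so $L(p)\ge0$.

**Step 2. Choose a sample.** List the nonconstant monomials as $g_1,g_2,\dots$. Put $f_k=c_k(g_k-L(g_k))$, with $c_k>0$ so small that $L(f_k^2)\le2^{-k}$. Note that $L(f_k)=0$.

We choose $\xi_1,\xi_2,\ldots\in K$ successively so that
$$\sum_{k=1}^N S_k(N)^2\le N,\qquad\text{where } S_k(N)=\sum_{j=k}^N f_k(\xi_j). \tag{1}$$
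Empty sums are zero, so (1) holds for $N=0$. Given $\xi_1,\dots,\xi_{N-1}$, consider the polynomial
$$Q(x)=\sum_{k=1}^N\big(S_k(N-1)+f_k(x)\big)^2 .$$
The cross terms vanish under $L$, and $S_N(N-1)=0$. Therefore
$$L(Q)\le (N-1)+\sum_{k=1}^N2^{-k}<N .$$
By (P), $Q-N$ is negative at some point $\xi_N\in K$. This gives (1).

For fixed $k$, (1) gives $|S_k(N)|\le\sqrt N$, so $\frac1N\sum_{j=1}^N f_k(\xi_j)\to0$. Since $1,f_1,f_2,\dots$ span the polynomials,
$$\frac1N\sum_{j=1}^N p(\xi_j)\longrightarrow L(p)\qquad\text{for every polynomial }p. \tag{2}$$

**Step 3. Sort it.** Let $X_N$ be the step function on $(0,1)$ that takes the values $\xi_1,\dots,\xi_N$, in nondecreasing order, on consecutive intervals of length $1/N$. Then (2) says
$$\int_0^1p(X_N(u))\,du\longrightarrow L(p). \tag{3}$$

Pass to a diagonal subsequence along which $X_N(r)$ converges in $[-\infty,\infty]$ for every rational $r\in(0,1)$. Put $X=\limsup X_N$ along this subsequence. Then $X$ is nondecreasing, and
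$$X(r)\le\liminf X_N(u)\le X(u)\qquad\text{for rational } r<u.$$
So $X_N(u)\to X(u)$ wherever $X$ is continuous, hence outside a countable set.

**Step 4. Apply Fatou's lemma.** By (3) and Fatou's lemma, $\int_0^1|X|^2\,du\le L(|x|^2)$. Thus $X$ is finite almost everywhere, and it lies in $K$ almost everywhere because $K$ is closed. Let $\mu$ be its distribution, a probability measure on $K$.

For every polynomial $p$ and every real $t$, Fatou's lemma also gives
$$\int(p+t)^2\,d\mu\le L\big((p+t)^2\big).$$
Taking $t=0$ shows that $p^2$, and hence $p$, is integrable. Now expand both sides. The terms $t^2$ cancel, leaving
$$2t\Big(\int p\,d\mu-L(p)\Big)\le L(p^2)-\int p^2\,d\mu\qquad\text{for all }t\in\mathbb R .$$
A linear function of $t$ that is bounded above has slope zero. Hence $\int p\,d\mu=L(p)$. ∎

When $m_0=1$, the image of $\mu$ under $x\mapsto(1,x,x^2,\dots)$ is the probability measure on geometric sequences sought in [JKS, Theorem 2.10].

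## 4. Several variables and the complex plane

**Proof of Theorem 2.** Necessity is clear. Assume (P). Then Step 1 is not needed, and the normalization and Step 2 apply unchanged. We need only a way to sort points of ℝᵈ.

Let $C=\{\sum_{n\ge1}2\varepsilon_n3^{-n}:\varepsilon_n\in\{0,1\}\}$ be the Cantor set. Deal the digits $\varepsilon_n$ cyclically into $d$ sequences and read each as a binary expansion. This maps $C$ continuously onto $[0,1]^d$. Composing with a homeomorphism gives a continuous surjection
$$\gamma:C\to[-\infty,\infty]^d.$$

Pick $\eta_j\in C$ with $\gamma(\eta_j)=\xi_j$, and sort the $\eta_j$ as in Step 3. We obtain nondecreasing step functions $T_N:(0,1)\to C$. Along a subsequence they converge almost everywhere to a nondecreasing function $T:(0,1)\to C$.

The functions $X_N=\gamma\circ T_N$ satisfy (3) and converge almost everywhere to $X=\gamma\circ T$. Step 4 now applies unchanged. ∎

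**Corollary 3.** *Let $(M_{jk})_{j,k\ge0}$ be a complex matrix. Define a complex-linear functional on $\mathbb C[z,\bar z]$ by $\Lambda(\bar z^jz^k)=M_{jk}$. There is a positive Borel measure $\mu$ on $\mathbb C$ with $M_{jk}=\int\bar z^jz^k\,d\mu$ for all $j,k$ if and only if $\Lambda(q)\ge0$ whenever $q\ge0$ on $\mathbb C$.*

*Proof.* Necessity is clear. For sufficiency write $z=x+iy$. The identity $4p=(p+1)^2-(p-1)^2$ shows that $\Lambda$ is real on $\mathbb R[x,y]$. Apply Theorem 2 with $K=\mathbb R^2$ and extend by complex linearity. ∎

Step 2 also gives a quantitative statement. If $L(1)=1$ and (P) holds, a single sequence in $K$, chosen from the moments alone, satisfies
$$\frac1N\sum_{j\le N}p(\xi_j)=L(p)+O_p(N^{-1/2})\qquad\text{for every polynomial } p.$$

## 5. Positivity on squares is not enough for $d\ge2$ or on ℂ

This section is not used in the proofs above. It shows that the correction to the memoir's statement is forced. The fact is due to Berg, Christensen and Jensen [BCJ] and to Schmüdgen [S1]. The construction follows the idea of Friedrich [F].

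Enumerate $\mathbb N_0^2$ as $\alpha_1,\alpha_2,\dots$. Begin with the points of degree at most 3, in the order
$$(0,0),(1,1),(2,1),(1,2),(1,0),(0,1),(2,0),(0,2),(3,0),(0,3).$$
Continue by total degree, and lexicographically within each degree. Then
$$\alpha_i+\alpha_j=2\alpha_k\ \text{ and }\ i<j\quad\Longrightarrow\quad k<j. \tag{4}$$
For $j\le10$, check the nine pairs that are congruent mod 2. For $j>10$, the midpoint either has lower degree than $\alpha_j$, or has the same degree and precedes it lexicographically.

Set $m_{2\alpha_k}=t_k$, and set $m_\alpha=0$ if $\alpha$ has an odd coordinate. Take $(t_1,t_2,t_3,t_4)=(1,2,1,1)$. The leading $4\times4$ block of $(m_{\alpha_i+\alpha_j})$ is then $\operatorname{diag}(1,2,1,1)$.

By (4), the leading $n\times n$ block involves only $t_1,\dots,t_{n-1}$, apart from its corner entry $t_n$. Choosing $t_5,t_6,\dots$ successively large enough therefore makes every leading block positive definite.

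The functional $L(x^ay^b)=m_{(a,b)}$ is thus nonnegative on squares. However,
$$L(1+x^4y^2+x^2y^4-3x^2y^2)=-3,$$
although this polynomial, Motzkin's, is nonnegative by the arithmetic–geometric mean inequality. So $L$ has no representing measure.

For $d>2$, use the functional $p\mapsto L(p(x,y,0,\dots,0))$. On ℂ, extend $L$ complex-linearly and put $M_{jk}=L(\bar z^jz^k)$. For $q=\sum c_{k\ell}z^k\bar z^\ell$,
$$\sum\overline{c_{ij}}\,M_{i+\ell,\,j+k}\,c_{k\ell}=L(|q|^2)=L\big((\operatorname{Re}q)^2\big)+L\big((\operatorname{Im}q)^2\big)\ge0 .$$
This is condition PDℂ, yet $M$ is not a moment matrix.

## 6. Supplement: the intertwining relation

The memoir's other stated goal is an intertwining relation for the moment matrices of iterated function systems [JKS, Lemma 3.1, Proposition 3.3, Theorem 4.8]. This too has a direct proof, without weighted spaces or closable operators.

**Proposition 4.** *Let $v_0,v_1,\ldots\in L^2(\mu)$ be functions, for example monomials, and put $G^{(\mu)}_{jk}=\int\overline{v_j}v_k\,d\mu$. Suppose $\tau$ is measurable and $v_k\circ\tau=\sum_jA_{jk}v_j$ in $L^2(\mu)$ for every $k$. Then $G^{(\mu\circ\tau^{-1})}=A^*G^{(\mu)}A$, with either bracketing.*

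*Proof.* By change of variables and continuity of the inner product in each argument,
$$G^{(\mu\circ\tau^{-1})}_{k\ell}=\langle v_k\circ\tau,\,v_\ell\circ\tau\rangle=\sum_i\sum_j\overline{A_{ik}}\,G^{(\mu)}_{ij}A_{j\ell},$$
and the sums may be taken in either order. ∎

For $v_k=x^k$ and $\tau(x)=cx+b$, the binomial theorem gives $A_{jk}=\binom kj c^jb^{k-j}$ for $j\le k$, and $A_{jk}=0$ otherwise.

Now let $\tau_1,\dots,\tau_r$ be maps of ℝ with Lipschitz constant $c<1$, and let $w_i$ be probability weights. Put $\mathcal S\nu=\sum_i w_i\,\nu\circ\tau_i^{-1}$. As in the memoir, let $\mu$ be Hutchinson's compactly supported probability measure with $\mathcal S\mu=\mu$ [Hu]. Write $M^{(\nu)}$ for the moment matrix of $\nu$.

If each $\tau_i$ has a matrix $A_i$ as in Proposition 4, with $v_k=x^k$, then $\mathcal S\mu=\mu$ gives
$$M^{(\mu)}=\sum_iw_iA_i^*M^{(\mu)}A_i.$$

**Proposition 5.** *Let $\nu$ be any probability measure on $\mathbb R$ with all moments finite. Then $M^{(\mathcal S^n\nu)}\to M^{(\mu)}$ entrywise. If $M^{(\mathcal S\nu)}=M^{(\nu)}$, then $M^{(\nu)}=M^{(\mu)}$.*

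*Proof.* Take $Y\sim\nu$ and $Z\sim\mu$. Independently, let $W_n$ be a composition of $n$ maps drawn independently with probabilities $w_i$. Then
$$W_nY\sim\mathcal S^n\nu,\qquad W_nZ\sim\mu,\qquad |W_nY-W_nZ|\le c^n|Y-Z|.$$
The variables $W_nZ$ are uniformly bounded, so the binomial theorem gives convergence of all moments.

Suppose $M^{(\mathcal S\nu)}=M^{(\nu)}$, and put $b=\max_i|\tau_i(0)|$. For every $k\ge1$,
$$\|Y\|_{2k}=\|W_1Y\|_{2k}\le c\|Y\|_{2k}+b.$$
Hence $|Y|\le b/(1-c)$ almost surely. So $\nu$ and $\mathcal S\nu$ have compact support and equal moments, and they coincide by the Weierstrass approximation theorem. Therefore $M^{(\nu)}=M^{(\mathcal S^n\nu)}\to M^{(\mu)}$. ∎
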